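\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\title[Robust quasi-isometric embeddings of free groups]{Robust quasi-isometric embeddings of free groups into simple Lie groups}
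\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct open sets of quasi-isometric embeddings of free groups into connected real simple Lie groups, such as $\SO_0(2,5)$ and $\SU(2,3)$, which contain no Anosov representation. This answers a problem of Carvajales--Lessa--Potrie in the negative. Non-Anosov robust quasi-isometric embeddings of free groups exist for every absolutely simple real group of higher rank, except possibly $\SL_n(\R)$ and nine others. Over a nonarchimedean local field they exist for every almost simple group of higher rank. For $\SL_n(\R)$ we show that non-proximal elements cannot produce such an open set, unless an outer automorphism is adjoined.
\end{abstract}

\section{Introduction}

Let $\G$ be a semisimple group over a local field and $\F_m$ the free group of rank $m$. Throughout, $m\geq 2$ is arbitrary. A representation $\rho:\F_m\to\G$ is a \emph{quasi-isometric embedding} if its orbit maps to the symmetric space or building of $\G$ are quasi-isometric embeddings. It is a \emph{robust} one if this remains true on a neighborhood of $\rho$ in $\Hom(\F_m,\G)=\G^m$. In that case all nearby representations are discrete and faithful.

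The standard examples are the Anosov representations of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}. For $\mathsf{PSL}_2(\C)$ there are no others, by Sullivan's stability theorem \cite{Sul}. Potrie \cite[Q.5]{Pot} and Kassel \cite[Q.1]{Kas} asked about higher rank versions of this theorem for hyperbolic groups. The counterexamples in \cite[Ex. 8.5]{DGKLM} and \cite{Tso24} use Coxeter groups and superrigid lattices, so they depend on relations in the source group. Carvajales--Lessa--Potrie \cite[Prob. 1.1]{CPL} asked whether robust quasi-isometric embeddings of \emph{free} groups are Anosov, and proved this for products of copies of $\SL_2(\R)$ and $\SL_2(\C)$. They also found quasi-isometric embeddings into $\SL_3(\R)$ which are not limits of Anosov representations, but these are not robust.

The closest work to ours is that of Tsouvalas \cite{Tso26}. He constructs non-Anosov robust quasi-isometric embeddings of free groups into $\GL_n(k)$ for $k$ nonarchimedean, of virtually free groups with torsion into $\GL_n(\R)$ and $\GL_n(\C)$, and of the semigroup $\mathbb Z*\mathbb Z^+$ into $\GL_3(\C)$. The case of free groups in connected real semisimple groups is left open there. Our main result settles it.

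\begin{theorem}\label{classical}
Let $\G$ be a connected Lie group with finite center, locally isomorphic to one of the following:
\begin{enumerate}
\item $\SO(p,q)$, $2\le p\le q$, where either $p+q$ is odd and $q\geq5$, or $p+q$ is even, $p\geq4$ and $q\geq6$;
\item $\SU(p,q)$, $2\le p\le q$, $q\geq3$, or $\Sp(p,q)$, $2\le p\le q$;
\item $\Sp_{2n}(\R)$ or $\SO^*(2n)$, $n\geq5$.
\end{enumerate}
There is a robust quasi-isometric embedding $\F_m\to\G$ which is not a limit of Anosov representations.
\end{theorem}

As in \cite{CPL,Tso26}, we play ping-pong between a non-proximal element $a$ and a Schottky group. The new point is the source of robustness. We take $a$ to be regular elliptic in a Levi subgroup with a compact Cartan subgroup $T$, which is an open condition. The powers of any nearby element then move a flag of the Levi subgroup only along an orbit of a conjugate of $T$, and this orbit can stay transverse to a second flag. Section \ref{example} shows this in a $2\times2$ determinant.

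If we ask only that the representation itself be non-Anosov, we can treat almost all real forms.

\begin{theorem}\label{real}
Let $\G$ be a connected, absolutely simple real Lie group with finite center and real rank at least $2$. Suppose that $\G$ is not locally isomorphic to $\SL_n(\R)$ for any $n$, nor to one of
\[\SO(2,3),\ \SO(2,4),\ \SO(3,4),\ \SO(3,5),\ \SO(4,4),\ \SO(5,5),\ \Sp_6(\R),\ \Sp_8(\R),\ \mathsf G_{2(2)}.\]
There is a robust quasi-isometric embedding $\F_m\to\G$ which is not Anosov.
\end{theorem}

Over nonarchimedean fields the answer is complete. The case of $\mathsf{PGL}_n$ in the next theorem is \cite[Thm. 1.1]{Tso26}.

\begin{theorem}\label{nonarch}
Let $\mathbf G$ be a connected, almost $k$-simple algebraic group over a nonarchimedean local field $k$. There is a robust quasi-isometric embedding $\F_m\to\mathbf G(k)$ which is not a limit of Anosov representations if and only if $\mathrm{rank}_k\mathbf G\geq2$.
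\end{theorem}

We reach $\SL_n(\R)$ and the complex groups after adjoining one involution to the target.

\begin{theorem}\label{outer}
\begin{enumerate}
\item Let $n=7$ or $n\geq9$ and $\sigma(g)=(g^t)^{-1}$. There is a robust quasi-isometric embedding $\F_m\to\SL_n(\R)\rtimes\langle\sigma\rangle$ which is not a limit of Anosov representations.
\item Let $\G$ be an adjoint complex simple group of rank at least $2$ and $\sigma$ the conjugation defining its split real form. There is a non-Anosov robust quasi-isometric embedding $\F_m\to\G\rtimes\langle\sigma\rangle$.
\end{enumerate}
\end{theorem}

Theorems \ref{real} and \ref{outer} together give the following.

\begin{corollary}
With at most fourteen exceptions up to scaling, every irreducible symmetric space $\mathbb X$ of noncompact type and rank at least $2$ admits a non-Anosov robust quasi-isometric embedding $\F_m\to\mathrm{Isom}(\mathbb X)$.
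\end{corollary}

We do not decide the problem for the connected group $\SL_n(\R)$, for connected complex groups, or for the nine groups in Theorem \ref{real}. For $\SL_n(\R)$ we prove a result in the opposite direction. Call a point of $\SL_n(\R)^m$ \emph{generic} if it lies in no proper subvariety defined over $\mathbb Q$. Generic points form a dense set of full measure.

\begin{theorem}\label{sl}
Let $n\geq3$ and let $\rho:\F_m\to\SL_n(\R)$ be generic. If all representations near $\rho$ are faithful, there is $j\in\{1,\dots,n-1\}$ such that $\rho(\gamma)$ is $j$-proximal for every $\gamma\neq1$.
\end{theorem}

The open sets of \cite[Thm. 1.1 \& 1.2]{Tso26} avoid Anosov representations because each index is ruled out by a non-proximal element. By Theorem \ref{sl}, no open set of quasi-isometric embeddings $\F_m\to\SL_n(\R)$ has this property.

\subsection*{Organization of the paper}
Section \ref{prelim} contains the ping-pong lemma. Theorem \ref{classical} is proved in Section \ref{s-classical}, Theorems \ref{real} and \ref{nonarch} in Section \ref{s-general}, and Theorems \ref{outer} and \ref{sl} in Sections \ref{s-outer} and \ref{s-sl}. Section \ref{example} gives an example. Three technical lemmas are proved in the appendix.

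\section{Preliminaries}\label{prelim}

\subsection{Anosov representations}
Let $\Delta$ be the set of simple restricted roots of $\G$, $\iota$ the opposition involution, $\mu$ the Cartan projection, and $\lambda(g)=\lim_p\mu(g^p)/p$ the Jordan projection. A representation $\rho$ is a quasi-isometric embedding if $\|\mu(\rho(\gamma))\|\geq c|\gamma|-C$ for some $c,C>0$ and all $\gamma$. It is \emph{$\alpha$-Anosov}, for $\alpha\in\Delta$, if $\alpha(\mu(\rho(\gamma)))\geq c|\gamma|-C$, and \emph{Anosov} if this holds for some $\alpha$; see \cite{KLP,BPS}. For a disconnected Lie group we apply this definition to the restriction of $\rho$ to the preimage of the identity component. Since $\F_m$ is free, Theorems \ref{classical} and \ref{real} depend only on the Lie algebra of $\G$.

We say that $g$ \emph{obstructs} $\alpha$ if $\alpha(\lambda(g))=0$. If $\gamma\neq1$ and $\rho(\gamma)$ obstructs $\alpha$, then $\rho$ is neither $\alpha$-Anosov nor $\iota\alpha$-Anosov. We write $\sigma_i(g)$ and $\ell_i(g)$ for the singular values and the moduli of the eigenvalues of a matrix, in non-increasing order. The matrix is \emph{$j$-proximal} if $\ell_j(g)>\ell_{j+1}(g)$.

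\subsection{Ping-pong}
Fix a basis $\ga,\gb_1,\dots,\gb_{m-1}$ of $\F_m$ and let $\mathcal S=\{\gb_1^{\pm1},\dots,\gb_{m-1}^{\pm1}\}$. Let $\tau:\G\to\GL(V)$ be an algebraic representation on a normed space.

\begin{definition}
An element $a\in\G$ is \emph{adapted} to $(v,\varphi)\in V\times V^*$ if both $\tau(a)^{\pm1}$ have spectral radius greater than $1$ and there is $c>0$ such that, for all $a'$ in a neighborhood of $a$,
\begin{equation}\label{adapted}
|\varphi(\tau(a')^pv)|\geq c\,\|\tau(a')^p\|\qquad\forall\, p\in\mathbb Z\smallsetminus\{0\}.
\end{equation}
\end{definition}

The next lemma is a variant of the argument of Tits \cite{Tits72}; compare \cite[Lem. 4.2]{CPL}.

\begin{lemma}\label{pingpong}
Let $a$ be adapted to $(v,\varphi)$. For $\gb\in\mathcal S$ let $(v_\gb,\varphi_\gb)$ be sufficiently close to $(v,\varphi)$, with $\varphi_\gb(v_{\gb'})\neq0$ whenever $\gb'\neq\gb^{-1}$. Let $(\rho_t)_{t\in\mathbb N}$ be representations with $\rho_t(\ga)=a$ and
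\[\nu_{\gb,t}^{-1}\,\tau(\rho_t(\gb))\longrightarrow v_\gb\otimes\varphi_\gb\qquad(\gb\in\mathcal S)\]
for some scalars with $|\nu_{\gb,t}|\to\infty$. Then $\rho_t$ is a robust quasi-isometric embedding for all large $t$.
\end{lemma}

\begin{proof}
Inequality (\ref{adapted}) survives a small change of $v$ and $\varphi$, with a smaller constant. Rescale $v_\gb,\varphi_\gb$ to have norm one. There are $0<c\le1$ and $1<\kappa\le2$ such that, for $a'$ near $a$ and $A=\tau(a')$, we have $\|A^p\|\geq\kappa^{|p|}$ and
\[|\varphi_\gb(A^pv_{\gb'})|\geq c\|A^p\|\quad\text{whenever }p\neq0\text{ or }\gb'\neq\gb^{-1}.\]
Let $t$ be large, $\rho$ close to $\rho_t$, and $A=\tau(\rho(\ga))$. Then $\tau(\rho(\gb))=\nu_\gb(v_\gb\otimes\varphi_\gb+e_\gb)$ with $\|e_\gb\|\le c^2/8$ and $|\nu_\gb|\geq4/c$. If $(\gb,p,\gb')$ is as above and $\|u-v_{\gb'}\|\le c/2$, then
\[|\varphi_\gb(A^pu)|\geq\tfrac c2\|A^p\|,\qquad\|e_\gb A^pu\|\le\tfrac{c^2}4\|A^p\|.\]
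Hence $\tau(\rho(\gb\ga^p))u=\nu u'$ with $\|u'-v_\gb\|\le c/2$ and $|\nu|\geq\kappa^{|p|+1}$.

Given a reduced word $\gamma$, choose $\gb\in\mathcal S$ with $\gb\gamma$ reduced. This word is a product of blocks $\gb'\ga^p$. Apply them in turn to $v_{\gb''}$, where $\gb''$ is the letter of $\mathcal S$ in the rightmost block. We get $\|\tau(\rho(\gb\gamma))\|\geq\kappa^{|\gamma|}/2$. The lemma follows, since $\log\|\tau(g)\|\le C\|\mu(g)\|+C$.
\end{proof}

\begin{lemma}\label{slice}
Let $H$ be a Lie subgroup of a real Lie group $\G$ and $a\in H$. Suppose that $\Ad(a)$ is semisimple and its fixed space lies in $\mathfrak h$. Then every element near $a$ has the form $ghg^{-1}$, with $g$ near $1$ and $h\in H$ near $a$. In particular, it suffices to check \textup{(\ref{adapted})} for $a'\in H$.
\end{lemma}

\begin{proof}
The differential of $(g,h)\mapsto ghg^{-1}$ at $(1,a)$ has image $(\Ad(a)^{-1}-1)\mathfrak g+\mathfrak h=\mathfrak g$. Conjugation by $g$ changes $v$ and $\varphi$ slightly, and changes the norm in (\ref{adapted}) by a bounded factor.
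\end{proof}

\section{Proof of Theorem \ref{classical}}\label{s-classical}

Let $\D\in\{\R,\C,\mathbb H\}$. We take $\G$ to be the identity component of the special isometry group of a nondegenerate form $\langle u,u'\rangle=u^\dagger Ju'$ on a right $\D$-vector space $E$. Here $\dagger$ is the conjugate transpose and $J^\dagger=\varepsilon J$, $\varepsilon=\pm1$. Eigenvalues and singular values are counted over $\D$. With the usual numbering of $\Delta=\{\alpha_1,\dots,\alpha_r\}$, an element with $\ell_i=\ell_{i+1}$, $i<r$, obstructs $\alpha_i$. Two isotropic subspaces are \emph{transverse} if the form pairs them perfectly.

Write $E=E_+\oplus W\oplus E_-$, where $E_\pm$ are transverse isotropic subspaces of dimension $s$ and $W=(E_+\oplus E_-)^\perp$. The integers $s$ and $j$ are given by the table, in whose orthogonal rows we do not assume $p\le q$.
\begin{center}
\begin{tabular}{l|c|c|l}
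$\G$&$s$&$j$&signature or dimension of $W$\\\hline
$\SU(p,q)$, $\Sp(p,q)$&1&1&$(p-1,q-1)$\\
$\SO^*(2n)$&1&1&$\mathbb H^{n-2}$\\
$\SO(p,q)$, $p\geq2$ even, $q\geq5$ odd&1&1&$(p-1,q-1)$\\
$\SO(3,q)$, $q\geq6$ even&2&1&$(1,q-2)$\\
$\SO(p,q)$, $p\geq4$, $q\geq6$ both even&2&2&$(p-2,q-2)$\\
$\SO(p,q)$, $p\geq5$, $q\geq7$ both odd&3&2&$(p-3,q-3)$\\
$\Sp_{2n}(\R)$&2&2&$\R^{2n-4}$
\end{tabular}
\end{center}
Decompose $W$ orthogonally into blocks $W_i$. If $\D\neq\R$ the blocks are lines. If $\D=\R$ they are definite or symplectic planes, with one positive line when $\dim W$ is odd. Each block except the real line carries a circle of isometries. The product $T$ of these circles is a compact torus whose Lie algebra is a Cartan subalgebra of the isometry algebra of $W$.

\begin{lemma}\label{blocks}
There are isotropic $j$-dimensional subspaces $X,Y\subset W$ such that $RX$ is transverse to $Y$ for every $R\in T$.
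\end{lemma}

\begin{proof}
Suppose that $\G\neq\Sp(2,2)$. We can number the blocks so that $\dim W_1=j$ and there are linear maps $f_2:W_1\to W_2$ and $f_3:W_1\to W_3$ which multiply the form by $-1$. Indeed, for forms with a signature take $W_1$ positive and $W_2,W_3$ negative. In the other cases any three blocks will do. Let $X$ and $Y$ be the graphs of $f_2$ and $f_3$. They are isotropic, and
\[\langle w'+f_3w',R(w+f_2w)\rangle=\langle w',Rw\rangle\qquad(w,w'\in W_1)\]
is a perfect pairing.

For $\Sp(2,2)$, let $w_1,w_2$ be an orthogonal basis of $W$ of norms $1,-1$, on which $T$ acts by unit complex numbers $R_1,R_2$. Let $X$ and $Y$ be spanned by $w_1+w_2$ and $w_1+w_2\mathbf j$. The pairing equals $R_1+\mathbf jR_2\neq0$.
\end{proof}

Choose transverse $j$-dimensional subspaces $E'_\pm\subset E_\pm$ and an isomorphism $\xi:E'_-\to X$. Define an isomorphism $\eta:E'_+\to Y$ by $\langle\eta e,\xi e'\rangle=-\langle e,e'\rangle$. The sum of the graphs of $\xi$ and $\eta$ is isotropic. If $s=j$, call it $Z$.

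If $s=j+1$, the form is real symmetric. Choose $f_\pm\in E_\pm$ orthogonal to $E'_\mp$ with $\langle f_+,f_-\rangle=1$, and a non-isotropic $w\in W$ orthogonal to $X+Y$. Let $Z$ be spanned by the two graphs and $f_+-\frac12\langle w,w\rangle f_-+w$.

In both cases $Z$ is isotropic of dimension $s+j$. The projections $Z\to E_+$ and $Z\to E_-$ are onto, and their kernels are the graphs of $\xi$ and $\eta$ respectively.

Let $\tau$ be the action on the real exterior power $V=\wedge^{\dim_\R Z}E$, with the invariant bilinear form induced by $\mathrm{Re}\langle\cdot,\cdot\rangle$. For an isotropic subspace $Z'$ of dimension $s+j$, let $v_{Z'}\in V$ represent $Z'$ and let $\varphi_{Z'}$ be the pairing with $v_{Z'}$. Then $\varphi_{Z'}(v_{Z''})\neq0$ exactly when $Z'$ and $Z''$ are transverse. For $A\in\GL(E_+)$ and $R\in T$, let $h(A,R)$ be the isometry acting by $A$ on $E_+$, by $R$ on $W$, and dually to $A$ on $E_-$.

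\begin{lemma}\label{estimate}
There are $c,\epsilon\in(0,1)$ such that $h=h(A,R)$ satisfies $|\varphi_Z(\tau(h)^pv_Z)|\geq c\|\tau(h)^p\|$ for all $p\neq0$, whenever $\|A^{-1}\|<\epsilon$.
\end{lemma}

\begin{proof}
Since $\tau(h)^{-1}$ is the adjoint of $\tau(h)$ and $h^p=h(A^p,R^p)$, it suffices to treat $p=1$. Decompose $V$ according to $E=E_+\oplus W\oplus E_-$. Let $\Phi_R$ act through $R$ on the summand $\wedge^{\mathrm{top}}E_+\otimes\wedge^{\dim_\R X}W$, and by zero on the others. Then
\[\tau(h)/\textstyle\det_\R A-\Phi_R\longrightarrow0\quad\text{as }\|A^{-1}\|\to0,\]
uniformly in $R$. The vector $\Phi_Rv_Z$ is a nonzero multiple of $v_{E_+\oplus RX}$.

A vector of $Z$ orthogonal to $E_+$ has the form $e+\eta e$. If it is also orthogonal to $RX$, it vanishes by Lemma \ref{blocks}. Thus $\varphi_Z(\Phi_Rv_Z)\neq0$ for every $R$, and we conclude by compactness of $T$.
\end{proof}

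\begin{proof}[Proof of Theorem \ref{classical}]
Let $a=h(A,R_0)\in\G$, where $A$ is semisimple, $\|A^{-1}\|<\epsilon$, and $R_0\in T$ is regular. Let $H$ be the group of all $h(A',R)$ lying in $\G$. By Lemmas \ref{slice} and \ref{estimate}, $a$ is adapted to $(v_Z,\varphi_Z)$. Moreover, every element near $a$ is conjugate to an element of $H$ near $a$. It therefore has $\ell_{s+1}=\dots=\ell_r=1$ and obstructs $\alpha_i$ for all $i>s$. (For $\SO(r,r)$ this uses $r\geq s+2$.)

The orbit $\G Z$ is a connected analytic manifold and $aZ$ is transverse to $Z$. So there are pairwise transverse $Z_i^\pm\in\G Z$, $1\le i\le m-1$, as close to $Z$ as we wish. Fix $B_i$ in the identity component of $\GL(Z_i^+)$. Let $b_{i,t}\in\G$ act by $e^tB_i$ on $Z_i^+$, dually on $Z_i^-$, and trivially on $(Z_i^++Z_i^-)^\perp$. For $\SU(p,q)$, we act on the last space by a unit scalar instead, to correct the determinant.

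After rescaling, $\tau(b_{i,t})^{\pm1}$ converges to $v_{Z_i^\pm}\otimes\varphi_{Z_i^\mp}$. By Lemma \ref{pingpong}, the representation given by $\rho_t(\ga)=a$ and $\rho_t(\gb_i)=b_{i,t}$ is a robust quasi-isometric embedding for large $t$. It remains to choose $A$ and $B_1$ so that no nearby representation is $\alpha_i$-Anosov for $i\le s$.

\medskip\noindent\emph{Case 1: $\D=\R$.}
Order eigenvalues by modulus. Choose $B_1$ with a pair of non-real eigenvalues in positions $(s,s+1)$, and another in positions $(1,2)$ if $s=3$. If $s\geq2$, choose $A$ with such a pair in positions $(s-1,s)$. Let there be no other coincidences of moduli within $A$ or within $B_1$. These pairs persist under perturbation of $a$ and $b_{1,t}$, and they obstruct $\alpha_1,\dots,\alpha_s$.

\medskip\noindent\emph{Case 2: $\D=\C$ or $\mathbb H$.}
Here $s=j=1$ and only $\alpha_1$ remains. Choose $e_\pm\in E_\pm$ with $\langle e_-,e_+\rangle=1$, and let $Ae_+=e_+\Lambda$ with $\Lambda$ real and large. Let $\z:\D^2\to Z$ have columns $e_++\eta e_+$ and $e_-+\xi e_-$. Put
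\[M=\z^\dagger Ja\z,\qquad Q=M^{-1}M^\dagger,\qquad\text{so that }\z^\dagger Ja^{-1}\z=\varepsilon M^\dagger.\]
As $\Lambda\to\infty$, the diagonal entries of $M$ are constant, $M_{21}/\Lambda\to1$, and $M_{12}\to\zeta:=\langle\eta e_+,R_0\xi e_-\rangle\neq0$. Hence $Q/\Lambda\to\mathrm{diag}(0,\zeta^{-1})$. Fix $\Lambda$ so large that $Q$ is loxodromic in the group $\mathsf P=\GL_2(\D)/\text{center}$, which is $\SO_0(3,1)$ or $\SO_0(5,1)$.

By Lemma \ref{dense}, there is $g\in\GL_2(\D)$, elliptic in $\mathsf P$, such that $g$ and $Q$ generate a dense subgroup of $\mathsf P$. Put $C=gM^{-1}$. Then $g'=C^\dagger M^\dagger$ is conjugate to $g^\dagger$, so it is also elliptic, and
\begin{equation}\label{four}
CM=g,\qquad CM^\dagger=gQ,\qquad C^\dagger M^\dagger=g',\qquad C^\dagger M=g'Q^{-1}.
\end{equation}
A closed semigroup containing an elliptic element contains its inverse. The closed subsemigroup of $\mathsf P$ generated by (\ref{four}) thus contains $g^{\pm1}$ and $Q^{\pm1}$, and equals $\mathsf P$.

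Choose bases $\z_\pm$ of $Z_1^\pm$ close to $\z$ and define $B_1$ by $B_1\z_+=\z_+C\z_-^\dagger J\z_+$. Since $b^{-1}=J^{-1}b^\dagger J$ for $b\in\G$, we have
\[e^{-t}b_{1,t}\to\z_+C\z_-^\dagger J,\qquad e^{-t}b_{1,t}^{-1}\to\varepsilon\,\z_-C^\dagger\z_+^\dagger J.\]
Take $\z_\pm$ close enough to $\z$, then $t$ large, then $\rho$ close to $\rho_t$. Up to sign, the four matrices $e^{-t}\rho(\gb_1^{\pm1}\ga^{\pm1})$ are then as close as we wish to the fixed operators
\[\z C\z^\dagger Ja^{\pm1},\qquad\z C^\dagger\z^\dagger Ja^{\pm1}.\]
These have image $Z$ and act on it, up to sign, by the matrices (\ref{four}). By Lemma \ref{cover}, $\sigma_1(\rho(\gamma))/\sigma_2(\rho(\gamma))$ stays bounded along a sequence of arbitrarily long products $\gamma$ of the words $\gb_1^{\pm1}\ga^{\pm1}$. Such products are reduced, so $\rho$ is not $\alpha_1$-Anosov.
\end{proof}

\section{Proof of Theorems \ref{real} and \ref{nonarch}}\label{s-general}

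Let $\G=\mathbf G(k)$ have rank at least $2$; if $k=\R$ we pass to the identity component. Fix a maximal split torus $S$ and a minimal parabolic subgroup $P\supset S$. Let $U$ be its unipotent radical and $U^-$ the opposite one. Let $w_0$ be the longest element of the Weyl group, and put $x_0=P$, $y_0=w_0P$ in $\G/P$.

Fix $\alpha\in\Delta$. By \cite{Tits71}, there is an irreducible representation $(\tau,V)$ whose highest restricted weight $\omega$ is a positive multiple of the fundamental weight of $\alpha$, and whose highest weight space is a line. Every other weight has the form $\omega-\sum_{\beta\in\Delta}n_\beta\beta$ with $n_\beta\geq0$ and $n_\alpha\geq1$.

Let $v_{x_0}$ be a highest weight vector and $\varphi_{x_0}$ the coordinate along the lowest weight line. Translating by $\G$ defines $v_z$ and $\varphi_z$ up to scalars for all $z\in\G/P$. Then $\varphi_{y_0}$ is the coordinate along $v_{x_0}$, so
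\begin{equation}\label{cell}
\text{for }g\in U^-wP,\qquad\varphi_{y_0}(\tau(g)v_{x_0})\neq0\iff w\omega=\omega.
\end{equation}
In particular $\varphi_z(v_{z'})\neq0$ when $z$ and $z'$ are opposite.

\begin{lemma}\label{schottky}
If $a$ obstructs $\alpha$ and is adapted to $(v_z,\varphi_z)$ for some $z$, there is a non-Anosov robust quasi-isometric embedding $\rho$ with $\rho(\ga)=a$. If $k$ is nonarchimedean, $\rho$ is not a limit of Anosov representations.
\end{lemma}

\begin{proof}
Choose $b\in S$ with $|\beta(b)|>1$ for $\beta\in\{\alpha,\iota\alpha\}$ and $\beta(b)=1$ for the other simple roots. After rescaling, $\tau(b)^t$ and $\tau(b)^{-t}$ converge to $v_{x_0}\otimes\varphi_{y_0}$ and $v_{y_0}\otimes\varphi_{x_0}$. Opposition is an open and dense condition. So there are $g_1,\dots,g_{m-1}\in\G$ such that the points $g_ix_0,g_iy_0$ are pairwise opposite and close to $z$. Apply Lemma \ref{pingpong} with $\rho_t(\gb_i)=g_ib^tg_i^{-1}$.

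The element $a$ rules out $\alpha$ and $\iota\alpha$, and $\rho_t(\gb_1)$ obstructs all other simple roots. If $k$ is nonarchimedean, the moduli of the eigenvalues of an invertible matrix are locally constant, and hence so is $\lambda$.
\end{proof}

Let $\alpha\in\Theta\subsetneq\Delta$. Let $L$ be the standard Levi subgroup with simple roots $\Theta$, and $w_\Theta$ the longest element of its Weyl group. Let $N^+\subset U$ and $N^-\subset U^-$ be the corresponding unipotent radicals. Let $V_+$ (resp. $V_-$) be the sum of the weight spaces with weights in $\omega+\mathrm{span}\,\Theta$ (resp. $w_0\omega+\mathrm{span}\,\Theta$). Denote by $\Pi_\pm$ the projections onto $V_\pm$ along the other weight spaces. They commute with $L$. We call $\Theta$ \emph{small} if $w_\Theta\le w_\Theta w_0$ in the Bruhat order.

\begin{lemma}\label{flag}
The set $\{\alpha\}$ is small. If $\Theta$ is small and $l\in L$, there is $z\in\G/P$ such that, up to nonzero scalars,
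\[\Pi_+v_z=v_{lx_0},\qquad\varphi_z\Pi_+=\varphi_{ly_0},\qquad\Pi_-v_z=v_{ly_0},\qquad\varphi_z\Pi_-=\varphi_{lx_0}.\]
\end{lemma}

\begin{proof}
If $s_\alpha\not\le s_\alpha w_0$, then $s_\alpha w_0$ is a product of the other simple reflections and fixes $\omega$. Then $s_\alpha\omega=w_0\omega$ is antidominant. This is false, as $s_\alpha\omega$ is positive on the coroot of a neighbor of $\alpha$ in the Dynkin diagram.

For the second assertion we may assume $l=1$. We have $w_\Theta N^-P=U^-w_\Theta P$ and $w_\Theta N^+w_0P=Pw_\Theta w_0P$. By Lemma \ref{bruhat}, there is $z\in N^-x_0\cap N^+y_0$. The four identities follow from $\tau(n)\Pi_\pm=\Pi_\pm$ and $\Pi_\mp\tau(n)=\Pi_\mp$ for $n\in N^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonarch}]
In rank $0$ there are no quasi-isometric embeddings, and in rank $1$ all of them are Anosov. In higher rank, take $\Theta=\{\alpha\}$ and $z$ as in Lemma \ref{flag}. Use the sup norm in a basis of weight vectors, and let $v_z,\varphi_z$ have norm one. Put $\epsilon=\min_\pm|\varphi_z(\Pi_\pm v_z)|\in(0,1]$.

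By the ultrametric inequality, $\mathcal B_\pm=\{\Phi:\|\Phi-\Pi_\pm\|<\epsilon\}$ is an open semigroup, and its elements satisfy $|\varphi_z(\Phi v_z)|\geq\epsilon\|\Phi\|$. Choose $a\in S$ with $\alpha(a)=1$ and $|\beta(a)|$ large for the other simple roots. Then a scalar multiple of $\tau(a)^{\pm1}$ lies in $\mathcal B_\pm$. So $a$ is adapted to $(v_z,\varphi_z)$, and Lemma \ref{schottky} applies.
\end{proof}

Now let $k=\R$ and $\mathfrak a=\mathrm{Lie}(S)$. Let $\mathfrak h=\mathfrak t\oplus\mathfrak a_H$ be a maximally compact Cartan subalgebra of $\mathfrak l$, with $\mathfrak t$ compact and $\mathfrak a_H\subset\mathfrak a$. It is the centralizer of $\mathfrak t$ in $\mathfrak l$; see \cite[Ch. VI]{Kna}. Put $H=\exp\mathfrak h$. Give $V$ a Euclidean norm for which $\mathfrak t$ is skew and $\mathfrak a$ is symmetric. Let $\mathcal K_\pm$ be the closure of the set of operators $\tau(h)\Pi_\pm/\|\tau(h)\Pi_\pm\|$, $h\in H$.

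\begin{proposition}\label{criterion}
Suppose that $\Theta$ is small and that some $l\in L$ satisfies
\begin{equation}\label{nonzero}
\varphi_{ly_0}(\Phi v_{lx_0})\neq0\ \ \forall\,\Phi\in\mathcal K_+,\qquad\varphi_{lx_0}(\Phi v_{ly_0})\neq0\ \ \forall\,\Phi\in\mathcal K_-.
\end{equation}
Then there is a non-Anosov robust quasi-isometric embedding $\F_m\to\G$.
\end{proposition}

\begin{proof}
Take $z$ from Lemma \ref{flag}. By compactness of $\mathcal K_\pm$, there is $c>0$ with
\[|\varphi_z(\tau(h)\Pi_\pm v_z)|\geq c\|\tau(h)\Pi_\pm\|\qquad\forall\,h\in H.\]
Choose $\xi\in\mathfrak a$ killed by $\Theta$ and positive on $\Delta\smallsetminus\Theta$, and $R\in\exp\mathfrak t$ regular in $L$. For $t>0$, the element $a=R\exp(t\xi)\in H$ obstructs $\alpha$, and the fixed space of $\Ad(a)$ is $\mathfrak h$. Given $\epsilon>0$, comparing weights shows that for $t$ large and $h\in H$ near $a$,
\[\|\tau(h)^{\pm p}(1-\Pi_\pm)\|\le\epsilon^p\,\|\tau(h)^{\pm p}\Pi_\pm\|\qquad\forall\,p\geq1.\]
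For small $\epsilon$ this gives (\ref{adapted}) for these $h$. We conclude by Lemmas \ref{slice} and \ref{schottky}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Every quasi-split classical group in the statement occurs in Theorem \ref{classical}. Two cases remain.

\medskip\noindent\emph{Case 1: $\G$ is not quasi-split.}
The centralizer of $\mathfrak a$ then has a nonzero compact semisimple part. This part acts nontrivially on some simple root space $\mathfrak g_\alpha$, so $\dim\mathfrak g_\alpha\geq3$. Take $\Theta=\{\alpha\}$. Let $L_\alpha$ be the connected simple subgroup of real rank one generated by $\mathfrak g_{\pm\alpha}$. It acts $2$-transitively on the sphere $\Sigma=Lx_0$, of dimension $e=\dim\mathfrak g_\alpha+\dim\mathfrak g_{2\alpha}\geq3$.

The group $H$ acts on $\Sigma$ through a group of dimension at most the absolute rank of $L_\alpha$. This rank is less than $e$: for $\mathfrak{so}(e+1,1)$, $\mathfrak{su}(n,1)$, $\mathfrak{sp}(n,1)$ and $\mathfrak f_{4(-20)}$ the inequalities read
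\[\lfloor e/2\rfloor+1<e,\qquad n<2n-1,\qquad n+1<4n-1,\qquad4<15.\]
So $\{(x,hx):x\in\Sigma,\ h\in H\}$ has measure zero in $\Sigma^2$. For almost every $l\in L_\alpha$ we therefore have $hlx_0\neq ls_\alpha x_0$ for all $h\in H$. By the Bruhat decomposition of $L$, this says that $h^{\pm1}lx_0$ is opposite to $ly_0$. Thus (\ref{nonzero}) holds for the operators coming from $H$.

If $\mathfrak a_H=\ker\alpha$, these are all the elements of $\mathcal K_\pm$. Otherwise $\mathfrak a_H=\mathfrak a$, and the other elements are, up to sign, the projections onto the extreme weight lines of $V_\pm$. For each of them the expression in (\ref{nonzero}) is analytic in $l\in L_\alpha$, and it is nonzero at $l=1$ or at $l=s_\alpha$. So almost every $l$ satisfies (\ref{nonzero}).

\medskip\noindent\emph{Case 2: $\G$ is $\mathsf F_{4(4)}$, $\mathsf E_{6(2)}$, or split of type $\mathsf E_6,\mathsf E_7,\mathsf E_8$.}
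Take $\Theta$ of type $B_3$, $B_2$, $D_4$ respectively. Then $[\mathfrak l,\mathfrak l]$ is $\mathfrak{so}(3,4)$, $\mathfrak{so}(2,4)$, $\mathfrak{so}(4,4)$. Let $\alpha\in\Theta$ correspond to the stabilizer of an isotropic line in the first case, and of an isotropic plane in the other two. In all cases $\iota\alpha=\alpha$.

We check that $\Theta$ is small. In the Weyl group of type $F_4$, with generators $t_1,\dots,t_4$, the longest element $w_B$ of $\langle t_1,t_2,t_3\rangle$ and the reflection $w_Bw_0$ have the reduced expressions
\[w_B=t_3t_2t_1t_3t_2t_3t_2t_1t_2,\qquad w_Bw_0=t_4\,\underline{t_3t_2t_1t_3t_2t_3}\,t_4t_3\,\underline{t_2}\,t_3\,\underline{t_1t_2}\,t_3t_4.\]
So $B_3$ is small. The same holds for $B_2$, since $w_\Theta\le w_B\le w_Bw_0\le w_\Theta w_0$.

In Bourbaki's numbering, the substitution $(t_1,t_2,t_3,t_4)\mapsto(s_2,s_4,s_3s_5,s_1s_6)$ embeds this group in the Weyl group of type $E_6$. It preserves reduced expressions and longest elements, and it sends $w_B$ to $w_{D_4}$. So $D_4$ is small in $E_6$. It is then small in $E_7$ and $E_8$, where $w_{D_4}w_{E_6}\le w_{D_4}w_0$.

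Modulo the connected center of $L$, which acts on $V_\pm$ by scalars, $H$ is the compact torus of Lemma \ref{blocks}. So all elements of $\mathcal K_\pm$ come from $H$. Let $X_0,Y_0$ be the isotropic subspaces of type $\alpha$ fixed by $U\cap L$ and $U^-\cap L$. By (\ref{cell}), for $g\in L$ we have $\varphi_{y_0}(\tau(g)v_{x_0})\neq0$ exactly when $gX_0$ is transverse to $Y_0$. Choose $l\in L$ carrying $(X_0,Y_0)$ to the pair $(X,Y)$ of Lemma \ref{blocks}. This gives the first half of (\ref{nonzero}). The second half follows, because $w_0\omega=-\omega$ makes the relation $\varphi_z(v_{z'})\neq0$ symmetric in $z,z'$.
\end{proof}

\section{Proof of Theorem \ref{outer}}\label{s-outer}

\begin{proof}[Proof of (1)]
Let $s=1$ if $n$ is odd and $s=2$ if $n$ is even. Give $\R^n=U_+\oplus W'\oplus U_-$ a symmetric form $q$ for which $U_\pm$ are transverse isotropic of dimension $s$ and their orthogonal $W'$ is positive definite. Let $*$ denote the $q$-adjoint. Since $q$ or $-q$ has positive determinant, we may replace $\sigma$ by $g\mapsto(g^*)^{-1}$ without changing the semidirect product. This group acts on $E=\R^n\oplus\R^n$, with $g$ acting by $(g,(g^*)^{-1})$ and $\sigma$ exchanging the factors. It preserves the form
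\[\langle(u,u'),(w,w')\rangle=q(u,w')+q(u',w).\]

Split $W'$ orthogonally into a block $W'_1$ of dimension $s$ and planes $W'_2,W'_3,\dots$. There are at least two such planes by the hypothesis on $n$. Let $T'$ be the corresponding maximal torus of $\SO(W')$, and fix isometric embeddings $f'_i:W'_1\to W'_i$, $i=2,3$. Run the construction of Section \ref{s-classical} with
\[E_\pm=U_\pm\oplus U_\pm,\qquad W_i=W'_i\oplus W'_i,\qquad f_i=(f'_i,-f'_i),\qquad T=T'\times\langle\sigma\rangle,\]
and with $\xi$ respecting the two factors. Lemmas \ref{blocks} and \ref{estimate} hold unchanged, since their proofs use only that $T$ is compact and preserves the blocks. We get $Z=Z'\oplus Z''$, where $Z'\subset(Z'')^\perp$ is a flag of type $(2s,n-2s)$ in $\R^n$. Transversality of such subspaces of $E$ is opposition of flags.

Let $H=\langle\sigma\rangle\times\GL(U_+)\times T'\subset\langle\sigma\rangle\times\SO(q)$, and $a=\sigma h$ with $h=(A,R)$. We take $\|A^{-1}\|$ small and $h^2$ with distinct eigenvalues; if $s=2$, we also take $A^2$ with non-real eigenvalues. A vector fixed by $\Ad(a)$ commutes with $h^2$, hence with $h$, and so lies in $\mathfrak{so}(q)$. It therefore lies in $\mathfrak h$. By Lemma \ref{slice}, $a$ is adapted to $(v_Z,\varphi_Z)$, and the square of any nearby element fails to be $i$-proximal for $s<i<n-s$, and for $i=1$ if $s=2$.

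Choose pairwise opposite flags $Z_i^\pm$ near $Z$. Each pair splits $\R^n$ into summands of dimensions $2s,n-4s,2s$. Let $b_{i,t}$ act on these by $e^tB$, $1$, $e^{-t}B^{-1}$, where $B$ has a pair of non-real eigenvalues in positions $(s,s+1)$ and no other coincidence of moduli. Lemma \ref{pingpong} applies as in Section \ref{s-classical}. Elements near $b_{1,t}$ are not $s$-proximal. Since $\iota$ exchanges the indices $i$ and $n-i$, every index is ruled out.
\end{proof}

\begin{proof}[Proof of (2)]
Regard $\G$ as a real group and take $\Theta=\{\alpha\}$ in Section \ref{s-general}, with $S$ and $P$ preserved by $\sigma$. Realize $\tau$ on the Hermitian tensors of the fundamental representation of $\alpha$. Then $\sigma$ acts on $V$ and preserves the weight spaces. Let $\SO(2)$ lie in the real $\SL_2$-subgroup of $\alpha$, and put
\[H=\langle\sigma\rangle\times\SO(2)\exp(\ker\alpha).\]
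This group acts on $\Sigma=\mathbb P(\C^2)$ through a compact group of dimension one, and its projective action on $V_\pm$ has compact image. The dimension count in Case 1 of the proof of Theorem \ref{real} gives (\ref{nonzero}).

Let $a=\sigma R\exp(t\xi)$, with $R\in\SO(2)$ of infinite order and $\xi$ as in Proposition \ref{criterion}. The fixed space of $\Ad(a^2)$ is the Cartan subalgebra $\mathfrak h\otimes\C$, on which $a$ acts as $\sigma$. So the fixed space of $\Ad(a)$ is $\mathfrak h$. As $a^2$ obstructs $\alpha$, the proofs of Proposition \ref{criterion} and Lemma \ref{schottky} apply.
\end{proof}

\section{Proof of Theorem \ref{sl}}\label{s-sl}

Let $\rho$ be generic and let $\mathcal E_j$ be the set of $\gamma\neq1$ such that $\rho(\gamma)$ is not $j$-proximal. We assume that every $\mathcal E_j$ is nonempty, and find non-faithful representations arbitrarily close to $\rho$.

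Nontrivial word maps on $\SL_n$ are dominant \cite{Bor}. So for $\gamma\neq1$ the matrix $\rho(\gamma)$ is generic over $\mathbb Q$, and the only multiplicative relations among its eigenvalues are the powers of $\det=1$. In particular the eigenvalues are distinct, and two of them have equal modulus only if they are conjugate. The arguments of the conjugate pairs, together with $\pi$, are linearly independent over $\mathbb Q$. For $\gamma\in\mathcal E_j$, let $\theta_\gamma\in(0,\pi)$ be the argument of the pair in positions $(j,j+1)$. It is an analytic function near $\rho$.

The representation $\Ad\circ\rho$ is irreducible, this being a nonempty open condition defined over $\mathbb Q$. Since $\rho(\F_m)$ is infinite, it is Zariski dense.

\begin{claim}\label{angles}
Fix $j$. A tangent vector at $\rho$ killed by $d\theta_\gamma$ for all $\gamma\in\mathcal E_j$ is tangent to the conjugacy class of $\rho$.
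\end{claim}

\begin{proof}
Let $\rho_x$ be an analytic curve with this tangent vector at $x=0$, and fix $w\in\mathcal E_j$. After conjugating $\rho_x$, we may assume that $\wedge^j\rho_x(w)$ acts on a fixed plane $V_0$ by $\Lambda(x)R_{\theta(x)}$, where $R_\theta$ is a rotation, $\Lambda$ is real and $\theta=\theta_w$. We may also assume that it preserves a fixed complement, on which its spectral radius is less than $|\Lambda(x)|$. Let $\Pi$ be the projection onto $V_0$. For $g\in\SL_n(\R)$ put $C(g)=\Pi(\wedge^jg)|_{V_0}$.

Fix $u\in\F_m$ such that $C_x=C(\rho_x(u))$ is invertible at $x=0$. Given angles $\psi,\psi'$, let $p,p'\to\infty$ with $p\theta(0)\to\psi$ and $p'\theta(0)\to\psi'$ modulo $2\pi$. Put $\gamma=uw^puw^{p'}$. Since $\theta'(0)=0$, the $1$-jet at $0$ of $\Lambda^{-p-p'}\wedge^j\rho_x(\gamma)$ converges to that of a rank two operator whose nonzero eigenvalues are those of
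\[N_x=C_xR_\psi C_xR_{\psi'}.\]
Suppose that $N_0$ has non-real eigenvalues. Then $\gamma\in\mathcal E_j$ for large $p,p'$, and the two top eigenvalues of $\wedge^j\rho_x(\gamma)$ have ratio $e^{\pm2i\theta_\gamma}$. In the limit, $(\tr N_x)^2/\det N_x$ has zero derivative at $x=0$.

The set of such $(\psi,\psi')$ is open. It is nonempty, because $\det N_0>0$ and $\tr N_0$ changes sign under $\psi'\mapsto\psi'+\pi$. By analyticity the derivative vanishes for all $(\psi,\psi')$, in particular for $(0,0)$. So the nonconstant rational function $(\tr C(g)^2)^2/(\det C(g))^2$ has zero derivative along $\rho_x(u)$, for every $u$ as above.

It follows that the $1$-jets of the curves $\rho_x(u)$, $u\in\F_m$, form a subgroup of the tangent group $\mathfrak{sl}_n\rtimes\SL_n$ which is not Zariski dense. Its closure surjects onto $\SL_n$, and meets $\mathfrak{sl}_n$ trivially by irreducibility. The closure is therefore the graph of an algebraic cocycle, which is a coboundary by Whitehead's lemma.
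\end{proof}

\begin{proof}[Proof of Theorem \ref{sl}]
By Claim \ref{angles}, for each $j$ the differentials $d\theta_\gamma$, $\gamma\in\mathcal E_j$, span a space of dimension at least $(m-1)(n^2-1)\geq n-1$. So we can choose $w_j\in\mathcal E_j$, $1\le j\le n-1$, with independent differentials $d\theta_{w_j}$. Take an analytic family $\rho_y$, for $y$ near $0$ in $\R^{n-1}$, with $\rho_0=\rho$ and $\theta_{w_j}(\rho_y)=\theta_{w_j}(\rho)+y_j$.

By Zariski density, some $\rho(g)$ has eigenvalues of distinct moduli \cite{GM}. Conjugate the family so that $\rho_y(g)$ is diagonal with decreasing moduli. Let $f_i$ denote the leading principal minor of order $i$. Using Zariski density again, replace each $w_j$ by a conjugate so that all spectral projections of all $\wedge^i\rho(w_j)$ have nonzero upper left entry. For even $p$ we then have, uniformly for $y$ near $0$,
\[f_i(\rho_y(w_j^p))=\Lambda_{ij}(y)^p\Big(A_{ij}(y)\cos\big(p\,\theta_{ij}(y)+\phi_{ij}(y)\big)+O(e^{-\epsilon p})\Big).\]
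Here the functions are analytic, $\Lambda_{ij}>0$ and $A_{ij}(0)\neq0$. If $w_j\notin\mathcal E_i$ then $\theta_{ij}=\phi_{ij}=0$. Otherwise $\theta_{ij}$ is the argument of the pair of eigenvalues in positions $(i,i+1)$.

A minimal translation of a torus returns to any open set with bounded gaps. So there are even integers $p_j=p_j(p)$, with $p_j/p\to1$ as $p\to\infty$, such that modulo $2\pi$
\[p_j\theta_{jj}(0)+\phi_{jj}(0)\to-\tfrac\pi2,\qquad p_j\theta_{ij}(0)+\phi_{ij}(0)\to0\quad(i\neq j).\]
The functions $\Lambda_{ij}(y/p)^{-p_j}f_i(\rho_{y/p}(w_j^{p_j}))$ then converge locally uniformly in $y$. The limit is $A_{jj}(0)\sin y_j$ if $i=j$, and is nonzero near $0$ otherwise. Fix $\eta>0$ small and then $p$ large. The function
\[F_i(y)=\prod_{j}f_i(\rho_y(w_j^{p_j}))\]
has strictly opposite signs on the faces $y_i=\pm\eta/p$ of the cube $[-\eta/p,\eta/p]^{n-1}$.

Put $\gamma_N=g^Nw_1^{p_1}\cdots g^Nw_{n-1}^{p_{n-1}}$. As $N\to\infty$, uniformly on the cube,
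\[f_i(\rho_y(g))^{-N(n-1)}\tr\wedge^i\rho_y(\gamma_N)\longrightarrow F_i(y).\]
By the Poincar\'e--Miranda theorem, for large $N$ all these traces, $1\le i\le n-1$, vanish at a common point $y$ of the cube. The characteristic polynomial of $\rho_y(\gamma_N)$ is then $t^n+(-1)^n$, so this matrix is nontrivial and of finite order. Thus $\rho_y$ is not faithful, and $y$ is arbitrarily small.
\end{proof}

\section{An example in $\SO(2,5)$}\label{example}

Give $\R^3\oplus\C^2$ the quadratic form $2x_+x_-+x_0^2-|\zeta_1|^2-|\zeta_2|^2$, with standard vectors $e_+,e_-,e_0,f_1,f_2$. Let
\[a=\mathrm{diag}(\Lambda,\Lambda^{-1},1,e^{i\theta_1},e^{i\theta_2}),\qquad\Lambda>1,\quad0<\theta_1<\theta_2<\pi.\]
Every element of $\SO_0(2,5)$ near $a$ is conjugate to one of the same form, and so obstructs $\alpha_2$. The vectors $u_1=e_+-e_0+f_2$ and $u_2=e_-+e_0+f_1$ span an isotropic plane $Z$, and
\[\det\big(\langle u_i,a^pu_j\rangle\big)_{i,j}=\big(\Lambda^{p/2}-\Lambda^{-p/2}\big)^2+(1-\cos p\theta_1)(1-\cos p\theta_2).\]
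For $p\neq0$ this is at least $(1-\Lambda^{-1})^2\|\wedge^2a^p\|$, whatever the angles are. So $a$ is adapted to $(v_Z,\varphi_Z)$. Choose transverse isotropic planes $Z^\pm$ close to $Z$. Let $b$ act on $Z^+$ by a large multiple of a rotation through $\pi/2$, dually on $Z^-$, and trivially on $(Z^++Z^-)^\perp$. Elements near $b$ obstruct $\alpha_1$. Every pair near $(a,b)$ defines a quasi-isometric embedding of $\F_2$ which is not Anosov.

\appendix
\section{Technical lemmas}

In the first two lemmas $\D=\C$ or $\mathbb H$, and $\mathsf P=\GL_2(\D)/\text{center}\cong\SO_0(e+1,1)$ with $e=2$ or $4$.

\begin{lemma}\label{dense}
For every loxodromic $Q\in\mathsf P$ there is an elliptic $g\in\mathsf P$ such that $\langle g,Q\rangle$ is dense.
\end{lemma}

\begin{proof}
The moduli of the eigenvalues of $\Ad(Q)$ give a grading $\mathfrak n^-\oplus(\mathfrak{so}(e)\oplus\R)\oplus\mathfrak n^+$, with $\mathfrak n^\pm\cong\R^e$. Choose $\xi_0\in\mathfrak{so}(e)$ with a cyclic vector $\xi_+\in\mathfrak n^+$. Let $\xi_-$ be the image of $\xi_+$ under the Cartan involution at a point of the axis of $Q$. The element $\xi=\xi_-+\xi_0+\xi_+$ is fixed by this involution, so the closure of $\exp\R\xi$ is a compact torus. Let $g$ generate it topologically.

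The Lie algebra of the closure of $\langle g,Q\rangle$ contains $\xi$ and is $\Ad(Q)$-invariant, so it contains $\xi_0$ and $\xi_\pm$. Hence it contains $\mathfrak n^+$ and $\mathfrak n^-$, which generate $\mathfrak{so}(e+1,1)$.
\end{proof}

The next proof is a covering argument, of the kind used in \cite{FNR} to produce stably quasi-conformal orbits.

\begin{lemma}\label{cover}
Let $\z:\D^2\to E$ be injective with image $Z$. Let $P_1,\dots,P_l\in\mathrm{End}_\D(E)$ have image $Z$ and satisfy $P_i\z=\z C_i$, where the $C_i\in\GL_2(\D)$ generate a dense subsemigroup of $\mathsf P$. If $g_i\in\GL(E)$ is sufficiently close to $P_i$ for each $i$, then $\sigma_1(g)/\sigma_2(g)$ is bounded along a sequence of arbitrarily long products $g$ of the $g_i$.
\end{lemma}

\begin{proof}
We may use a Euclidean norm for which $\z$ is isometric. Let $\pi$ be the orthogonal projection onto $Z$ and $\mathcal C=\{u:\|u-\pi u\|\le\eta\|\pi u\|\}$, where $0<\eta\le1$. The maps $\mathbf f:\D^2\to E$ with $\sigma_1(\mathbf f)=1$ and $\sigma_2(\mathbf f)\geq1/2$ form a compact set $\mathcal K$.

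If $\mathbf f\in\mathcal K$ has image $Z$, density gives a nonempty product $w$ of the $P_i$ with $\sigma_1(w\mathbf f)<2\sigma_2(w\mathbf f)$. This condition is open in $\mathbf f$ and in the $P_i$. By compactness, if $\eta$ is small and the $g_i$ are close to the $P_i$, then for each $\mathbf f\in\mathcal K$ with image in $\mathcal C$ some nonempty product of the $g_i$ satisfies the same inequality. Take $\eta$ so small that $\mathcal C\cap\ker P_i=0$ for all $i$, and then the $g_i$ so close that $g_i\mathcal C\subset\mathcal C$. Iterating from $\mathbf f=\z$, we obtain arbitrarily long products $g$ with $\|g\z\|\le2\sigma_2(g\z)\le2\sigma_2(g)$.

It remains to bound $\|g\|$ by a multiple of $\|g\z\|$. Since $g\mathcal C\subset\mathcal C$, the kernel of $\pi g$ is a complement of $Z$ meeting $\mathcal C$ only at $0$. The projection onto $Z$ along this kernel has norm bounded in terms of $\eta$, so $\|\pi g\|\le c_1\|g\z\|$. Finally, $\|gu\|\le2\|\pi gu\|$ on $\mathcal C$, and $\mathcal C$ has nonempty interior. Hence $\|g\|\le c_2\|g\z\|$, with $c_2$ depending only on $\eta$.
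\end{proof}

The last lemma is well known for split groups \cite{Deo}. We include a proof in the setting of Section \ref{s-general}.

\begin{lemma}\label{bruhat}
If $u\le w$ in the Bruhat order, then $U^-uP\cap PwP\neq\emptyset$.
\end{lemma}

\begin{proof}
We use induction on the length of $w$, the case $w=1$ being clear. Choose a simple reflection $s$ with $ws<w$, and let $u_1<u_2$ be the elements of $\{u,us\}$. Then $u_1\le ws$, so some chamber $z\in\G/P$ lies in $U^-u_1P\cap PwsP$. The other chambers of the $s$-panel of $z$ lie in $PwP$. Exactly one chamber of this panel lies in $U^-u_2P$, and the rest lie in $U^-u_1P$. As the panel has at least three chambers, one of them other than $z$ lies in $U^-uP$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).
\bibitem{Bor} A. Borel, \emph{On free subgroups of semi-simple groups}, Enseign. Math. 29 (1983).
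\bibitem{CPL} L. Carvajales, P. Lessa and R. Potrie, \emph{Quasi-isometric free group representations into $\SL_3(\R)$}, arXiv:2411.03509.
\bibitem{DGKLM} J. Danciger, F. Gu\'eritaud, F. Kassel, G.-S. Lee and L. Marquis, \emph{Convex cocompactness for Coxeter groups}, J. Eur. Math. Soc. 27 (2025).
\bibitem{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985).
\bibitem{FNR} A. Fakhari, M. Nassiri and H. Rajabzadeh, \emph{Stable local dynamics: expansion, quasi-conformality and ergodicity}, preprint (2021).
\bibitem{GM} I. Goldsheid and G. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys 44 (1989).
\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).
\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018).
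\bibitem{Kas} F. Kassel, \emph{Geometric structures and representations of discrete groups}, Proc. ICM 2018.
\bibitem{Kna} A. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).
\bibitem{Pot} R. Potrie, \emph{Robust dynamics, invariant structures and topological classification}, Proc. ICM 2018.
\bibitem{Sul} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II}, Acta Math. 155 (1985).
\bibitem{Tits71} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971).
\bibitem{Tits72} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972).
\bibitem{Tso24} K. Tsouvalas, \emph{Robust quasi-isometric embeddings inapproximable by Anosov representations}, arXiv:2402.09339.
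\bibitem{Tso26} K. Tsouvalas, \emph{Robust quasi-isometric embeddings of virtually free groups}, arXiv:2603.25098.
\end{thebibliography}
\end{document}
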